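# The sharp lower bound for every eigenvalue of the fractional Laplacian on the line

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the problem of minimizing the $k$-th Dirichlet eigenvalue of $(-\Delta)^s$ among subsets of $\mathbb R$ of given measure, for every $k$ and every $s\in(0,1)$. The infimum is the first eigenvalue of an interval of length $|\Omega|/k$. For $k\ge2$ it is not attained, and every minimizing sequence splits into $k$ equal intervals that drift apart. This gives the sharp replacement for Pólya's inequality, which is false for this operator, and proves the one-dimensional case of a conjecture of Zahl. We also show that the conjecture has counterexamples in every dimension $N\ge2$, and for every $s$ when $N\ge4$. In these cases optimal sets in $\mathbb R^N$ exist for some $k\ge3$.

## 1. Introduction

Let $0<s<1$ and $\mathcal E(u)=\int_{\mathbb R^N}|\xi|^{2s}|\hat u|^2\,d\xi$. For a measurable set $\Omega\subset\mathbb R^N$ with $0<|\Omega|<\infty$, let $\lambda_1(\Omega)\le\lambda_2(\Omega)\le\cdots$ be the eigenvalues of $\mathcal E$ on
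$$\{u\in H^s(\mathbb R^N):u=0\text{ a.e. outside }\Omega\}.$$
This space contains the usual space $H^s_0(\Omega)$ of an open or quasi-open set, so our lower bounds also hold with those definitions. All functions are real, and $\|\cdot\|$ is the $L^2$ norm.

By scaling, minimizing $\lambda_k$ at fixed volume is the problem
$$m_k=\inf_\Omega\ |\Omega|\,\lambda_k(\Omega)^{N/2s}.\tag{1.1}$$

### Previous results

For the Laplacian, optimal sets exist for every $k$, by Bucur [2] and Mazzoleni–Pratelli [13]. For $s<1$ the following was known.

* Balls are optimal for $k=1$. They are the only optimal sets, by the equality case of the rearrangement inequality [7, Theorem A.1].
* Brasco and Parini [1] solved the case $k=2$. There is no optimal set, and two equal balls drifting apart form a minimizing sequence.
* Parini and Salort [14] proved, for a general class of functionals, that either an optimal set exists or some minimizing sequence splits into two receding pieces (*dichotomy*). Their theorem does not decide which alternative holds, and they asked whether the two exclude each other.
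* Zahl [17] obtained existence and regularity results for generalized minimizers, which live in several non-interacting copies of $\mathbb R^N$. He conjectured that these consist of $k$ congruent balls in different copies. This would give $m_k=km_1$.
* On the line, Pólya's inequality $\lambda_k(\Omega)\ge(\pi k/|\Omega|)^{2s}$ fails for every $k$ and $s$, already on an interval (Kwaśnicki–Laugesen–Siudeja [10]). The Berezin–Li–Yau method proves it with the extra factor $1/(1+2s)$; see Laptev [11] and the survey [6]. The spectrum of a single interval is understood much more precisely [9].

To our knowledge, for no $k\ge3$ and no dimension was the value of (1.1) identified, or the existence of an optimal set in $\mathbb R^N$ decided.

### New results

Put $\Lambda=\lambda_1((0,1))$.

**Theorem 1.** *Let $N=1$, $0<s<1$ and $k\ge2$. Every measurable $\Omega\subset\mathbb R$ with $0<|\Omega|<\infty$ satisfies*
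$$\lambda_k(\Omega)>\Lambda\Big(\frac{k}{|\Omega|}\Big)^{2s},\tag{1.2}$$
*and the constant $\Lambda$ is optimal for each $k$. Moreover, there is $\gamma>0$, depending only on $s$, such that every bounded $\Omega$ satisfies*
$$\lambda_k(\Omega)\ge\Lambda\Big(\frac{k}{|\Omega|}\Big)^{2s}\left(1+\gamma\Big(\frac{|\Omega|}{\operatorname{diam}\Omega}\Big)^{1+2s}\right).\tag{1.3}$$
*The exponent $1+2s$ is optimal.*

For $s=\frac12$, for example, the Berezin–Li–Yau constant $\pi/2$ is replaced by the sharp constant $\Lambda\approx2.3155$.

**Theorem 2.** *Let $N=1$ and $k\ge1$. Suppose that $|\Omega_n|=k$ and $\lambda_k(\Omega_n)\to\Lambda$. Then there are unit intervals $I_n^1,\dots,I_n^k$, whose mutual distances tend to infinity, such that*
$$\big|\Omega_n\,\triangle\,(I^1_n\cup\dots\cup I_n^k)\big|\to0 .$$

On the line, therefore, the two alternatives of [14] exclude each other for $\lambda_k$. Existence holds exactly when $k=1$, and dichotomy exactly when $k\ge2$.

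Zahl's conjecture for $N=1$ also follows. A piece carrying $j\ge1$ eigenvalues at most $\Lambda$ has measure at least $j$, with equality only if $j=1$ and the piece is an interval.

The line is the only dimension in which this picture holds for all $s$ and $k$.

**Theorem 3.** *Suppose that $N\ge4$ and $0<s<1$, or $N=3$ and $s\ge\frac14$, or $N=2$ and $s\ge\frac35$. Then $m_k<km_1$ for all large $k$.*

*Let $k_*$ be the least $k$ with $m_k<km_1$. Then $k_*\ge3$, and $\lambda_{k_*}$ has a quasi-open optimal set in $\mathbb R^N$. Every minimizing sequence of fixed volume for $\lambda_{k_*}$ converges in measure to an optimal set, up to translations and a subsequence.*

*If $N=2$ and $s\ge\frac9{10}$, then $k_*=3$.*

We do not identify these optimal sets, and we leave open the remaining values of $s$ in dimensions two and three.

### Method

For $k=2$ one applies the Faber–Krahn inequality to the positive and negative parts of an eigenfunction. This gives only two pieces, and no Sturm oscillation theorem is available to supply $k$ of them.

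We work with *primitives* instead. In the span of the first $k$ eigenfunctions we find a function whose primitive travels $k$ times between its minimum and its maximum. Cutting the function at these extreme points lowers its energy. A sharp inequality for sign-changing functions (Proposition 6) then bounds the cost of each of the $k$ passages.

The alternation lemma we use is due to Voigt [16] and was rediscovered in [4]. Proposition 6 is inspired by the one-dimensional transport proofs of Hardy–Littlewood–Sobolev type inequalities in [3, 8], and by the Modica–Mortola lower bound for a transition layer. Here the kernel is hypersingular and the transport map is not monotone.

## 2. Two tools

In Sections 2–5 we take $N=1$ and write $\alpha=2s$. Theorem 1 is unchanged if $\mathcal E$ is multiplied by a constant. In these sections we therefore define all eigenvalues, including $\Lambda$, using
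$$E(u)=\int_0^\infty\frac{\|u(\cdot+r)-u\|^2}{r^{1+\alpha}}\,dr .$$
The associated operator is
$$Lu(z)=\int_0^\infty\frac{2u(z)-u(z+r)-u(z-r)}{r^{1+\alpha}}\,dr .$$

Let $d\nu(h)=(1+\alpha)(2+\alpha)h^{-3-\alpha}\,dh$ on $(0,\infty)$. Then
$$\int(h-r)_+\,d\nu(h)=r^{-1-\alpha}\qquad(r>0).\tag{2.1}$$
For $u\in L^2(\mathbb R)$ define
$$E_h(u)=\int_0^h(h-r)\|u(\cdot+r)-u\|^2\,dr=h^2\|u\|^2-\int_{\mathbb R}\Big(\int_x^{x+h}u\Big)^2dx.\tag{2.2}$$
The two expressions agree because both equal $h^2\|u\|^2-\iint(h-|x-y|)_+u(x)u(y)\,dx\,dy$. Thus $E_h\ge0$, and Tonelli's theorem gives
$$E(u)=\int E_h(u)\,d\nu(h)\in[0,\infty].\tag{2.3}$$

The second tool is the alternation lemma. We include a short proof.

**Lemma 4** ([16], [4]). *Let $X\subset C([-\infty,\infty])$ be a subspace of dimension $k+1$. There are $f\in X$ and $-\infty\le x_0<\dots<x_k\le\infty$ such that $\|f\|_\infty=1$ and $f(x_j)=(-1)^j$.*

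*Proof.* Let $S$ be the unit sphere of $X$ in the supremum norm. Let $P_i$ be the set of $f\in S$ that take the values $1,-1,1,\dots$ at some $i$ increasing points. Each $P_i$ is closed, and $S=P_1\cup(-P_1)$. Moreover,
$$P_i\cap(-P_i)\subset P_{i+1}\cup(-P_{i+1}).$$
Indeed, given two alternating sequences with opposite initial signs, one can prepend the earlier initial point to the other sequence.

Set $g_i(f)=\operatorname{dist}(f,P_i)-\operatorname{dist}(f,-P_i)$, with $g_i=0$ if $P_i$ is empty. The map $(g_1,\dots,g_k):S\to\mathbb R^k$ is odd and continuous. By the Borsuk–Ulam theorem it has a zero $f$.

If $i\le k$ and $f\in P_i\cup(-P_i)$, then $g_i(f)=0$ forces $f\in P_i\cap(-P_i)$. By induction, $f$ or $-f$ belongs to $P_{k+1}$. ∎

## 3. An identity for the ground state

Let $I=(0,1)$. Let $\varphi$ be the positive first eigenfunction of $I$, extended by zero and normalized by $\int\varphi=1$. Write $d=d(z)=\operatorname{dist}(z,\partial I)$.

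We use the following standard regularity facts: $\varphi\in C^s(\mathbb R)\cap C^\infty(I)$, the equation $L\varphi=\Lambda\varphi$ holds pointwise in $I$, and
$$|\varphi^{(j)}(z)|\le C\,d(z)^{s-j}\qquad(z\in I,\ j=0,1,2).\tag{3.1}$$
Since $\varphi$ is bounded, the $C^s$ estimate is [15, Proposition 1.1]. The rescaled functions $y\mapsto d^{-s}\varphi(z+dy)$ are then bounded by $C(1+|y|)^s$ and solve $Lf=\Lambda d^\alpha f$ in $(-1,1)$. Iterating the interior estimates of [15, Section 2] gives smoothness and (3.1).

Define
$$G(z,r)=\int_{z-r}^z\big(\varphi(z)^2-\varphi(a)\varphi(a+r)\big)\,da,\qquad A(z)=2\int_0^\infty\frac{G(z,r)}{r^{2+\alpha}}\,dr .$$
We first check that
$$\sup_{z\in I}\int_0^\infty\frac{|G(z,r)|}{r^{2+\alpha}}\,dr<\infty.\tag{3.2}$$

For $r\le d/2$, write $a=z-\theta r$ with $0\le\theta\le1$. By (3.1),
$$\varphi(a)\varphi(a+r)=\varphi(z)^2+(1-2\theta)\,r\,\varphi(z)\varphi'(z)+O(r^2d^{\alpha-2}).$$
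The linear term integrates to zero in $\theta$, so $|G|\le Cr^3d^{\alpha-2}$.

For $r\ge d/2$, the product $\varphi(a)\varphi(a+r)$ is nonzero only on a subset of $(z-r,z)$ of length at most $d$. There it is at most $Cd^sr^s$. Hence $|G|\le C(rd^\alpha+d^{1+s}r^s)$. The two bounds give (3.2).

**Lemma 5.** *Let $c=\alpha\Lambda\|\varphi\|^2$ and $W=A-\Lambda\varphi^2+c$. Then*
$$(1+\alpha)A=\Lambda\varphi^2+c\quad\text{in }I.\tag{3.3}$$
*The functions $A$ and $W$ are continuous and positive on $I$, and $\int_IW=c$. Finally,*
$$A(z)v^{2+\alpha}-\Lambda\varphi(z)^2v^2+c\ \ge\ W(z)\,v\qquad(z\in I,\ v>0).\tag{3.4}$$

*Proof.* **The identity.** Let $H(z,r)=2r\varphi(z)-\int_{z-r}^{z+r}\varphi$. Both $H$ and $\partial_zH$ are $O(\min\{r^3,r\})$, locally uniformly in $z\in I$. Integration by parts in $r$ gives
$$L\varphi(z)=(1+\alpha)\int_0^\infty\frac{H(z,r)}{r^{2+\alpha}}\,dr.$$
Direct differentiation gives
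$$\partial_zG=\varphi(z)\big(2r\varphi'(z)-\varphi(z+r)+\varphi(z-r)\big)=\varphi(z)\,\partial_zH.$$
Therefore $(1+\alpha)A'=2\varphi\,(L\varphi)'=\Lambda(\varphi^2)'$, and $(1+\alpha)A-\Lambda\varphi^2$ is constant on $I$.

To find the constant, note that $G(z,r)=0$ for $z\notin I$. Hence
$$\int_IG(z,r)\,dz=r\|\varphi\|^2-r\int_{\mathbb R}\varphi(a)\varphi(a+r)\,da=\frac r2\|\varphi(\cdot+r)-\varphi\|^2 .$$
By (3.2) and Fubini's theorem, $\int_IA=E(\varphi)=\Lambda\|\varphi\|^2$. So the constant is $c$. This proves (3.3), the continuity and positivity of $A$, and $\int_IW=c$.

**Positivity of $W$.** By (3.3),
$$W=\frac{(2+\alpha)c-\alpha\Lambda\varphi^2}{1+\alpha}=(2+\alpha)A-2\Lambda\varphi^2 .$$
The first expression shows that $W$ is smallest at a point $z_0$ where $\varphi$ attains its maximum $M$. At that point,
$$A(z_0)=2\int_0^\infty\!\!\int_0^\infty\frac{M^2-\varphi(z_0-p)\varphi(z_0+q)}{(p+q)^{2+\alpha}}\,dp\,dq .$$
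Bound the numerator below by $M(M-\varphi(z_0+q))$ where $p<q$, and by $M(M-\varphi(z_0-p))$ where $q<p$. Since
$$\int_0^q(p+q)^{-2-\alpha}\,dp=\frac{1-2^{-1-\alpha}}{1+\alpha}\,q^{-1-\alpha},$$
we obtain
$$A(z_0)\ge\frac{2-2^{-\alpha}}{1+\alpha}\,M\,L\varphi(z_0)=\frac{2-2^{-\alpha}}{1+\alpha}\,\Lambda M^2 .$$
The second expression for $W$ now gives
$$(1+\alpha)W(z_0)\ge\big(2-(2+\alpha)2^{-\alpha}\big)\Lambda M^2>0,$$
because $2^\alpha>1+\alpha\log2>1+\alpha/2$.

**The inequality.** The function $v\mapsto Av^{1+\alpha}-\Lambda\varphi^2v+c/v$ is convex on $(0,\infty)$. By (3.3) its derivative vanishes at $v=1$, where its value is $W$. Multiplying by $v$ gives (3.4). ∎

## 4. The cost of one passage

With $c$ as in Lemma 5, set
$$J(u)=E(u)-\Lambda\|u\|^2+c\,|\{u\ne0\}| .$$
Note that $J(\varphi)=c$. In the next statement $u$ may change sign.

**Proposition 6.** *Let $u\in H^s(\mathbb R)$ with $|\{u\neq0\}|<\infty$, and suppose that $|\int_x^yu|\le1$ for all $x<y$. Then $J(u)\ge0$. If in addition $|\int_{\mathbb R}u|=1$, then $J(u)\ge c$.*

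*Proof.* The function $u$ is integrable and has a primitive $F$ with values in $[0,1]$. The map $\Phi(z)=\int_0^z\varphi$ is a smooth increasing diffeomorphism of $I$. On the open set $O=\{0<F<1\}$ define
$$Z=\Phi^{-1}\circ F,\qquad v=|Z'|=\frac{|u|}{\varphi(Z)} .$$
The main step is the following local lower bound for the nonlocal energy:
$$E(u)\ge\int_OA(Z)\,v^{2+\alpha}\,dx.\tag{4.1}$$

**Step 1: the regular case.** We first prove (4.1) for every continuous $u\in L^1\cap L^\infty$ whose primitive $F$ takes values in a compact subset of $I$. No assumption on $|\{u\ne0\}|$ is needed in this step. Here $O=\mathbb R$, $Z\in C^1$, and $v\in L^1\cap L^\infty$.

Fix $h>0$. For $a<b$, let $S_{a,b}$ be the set of $x$ such that $[a,b]$ lies in the closed interval with endpoints $Z(x)$ and $Z(x+h)$. Since $\int_x^{x+h}u=\int_{Z(x)}^{Z(x+h)}\varphi$, we have
$$\int_{\mathbb R}\Big(\int_x^{x+h}u\Big)^2dx=2\iint_{a<b}\varphi(a)\varphi(b)\,|S_{a,b}|\,da\,db.\tag{4.2}$$

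Call a bounded component $(p,q)$ of $\{a<Z<b\}$ a *crossing* if $\{Z(p),Z(q)\}=\{a,b\}$. If $x\in S_{a,b}$, then $[x,x+h]$ contains a crossing. A given crossing lies in $[x,x+h]$ for a set of $x$ of measure $(h-(q-p))_+$. Since $\int_p^qv\ge b-a$,
$$\big(h-(q-p)\big)_+\le\int_p^q\Big(\frac{hv(x)}{b-a}-1\Big)_+dx .$$
Distinct crossings are disjoint. Summing over them gives
$$|S_{a,b}|\le\int_{\{a<Z<b\}}\Big(\frac{hv(x)}{b-a}-1\Big)_+dx.\tag{4.3}$$

For $z\in\mathbb R$ and $t\ge0$, integrating over all real $a<z<b$, we have
$$2\iint_{a<z<b}\Big(\frac t{b-a}-1\Big)_+da\,db=2\int_0^t(t-r)\,dr=t^2.$$
Use this with $z=Z(x)$ and $t=hv(x)$ to rewrite $h^2u^2=\varphi(Z)^2(hv)^2$. Then (2.2), (4.2) and (4.3) give
$$\begin{aligned}E_h(u)&\ge2\int_{\mathbb R}\iint_{a<Z(x)<b}\big(\varphi(Z(x))^2-\varphi(a)\varphi(b)\big)\Big(\frac{hv(x)}{b-a}-1\Big)_+da\,db\,dx\\&=2\int_{\mathbb R}\int_0^\infty G(Z(x),r)\Big(\frac{hv(x)}r-1\Big)_+dr\,dx .\end{aligned}$$
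All terms are finite, because $\varphi$ is bounded and $v\in L^2$.

By (2.1), $\int(hv/r-1)_+\,d\nu(h)=(v/r)^{2+\alpha}$. Integrating in $h$ and using (2.3) gives (4.1). Fubini's theorem applies by (3.2) and because $v\in L^{2+\alpha}$.

**Step 2: approximation.** For general $u$, let $\rho_\varepsilon\ge0$ be a standard mollifier and put
$$F_\varepsilon=\varepsilon+(1-2\varepsilon)\,\rho_\varepsilon*F,\qquad u_\varepsilon=F_\varepsilon'.$$
Step 1 applies to $u_\varepsilon$, and $E(u_\varepsilon)\le E(u)$. Also $F_\varepsilon\to F$ uniformly and $u_\varepsilon\to u$ a.e. Since $A$ is continuous and positive, Fatou's lemma gives (4.1).

**Step 3: conclusion.** We have $u=F'=0$ a.e. on $\{F=0\}\cup\{F=1\}$. Hence (4.1) and (3.4) give
$$J(u)\ge\int_{O\cap\{v>0\}}\big(A(Z)v^{2+\alpha}-\Lambda\varphi(Z)^2v^2+c\big)\,dx\ge\int_OW(Z)\,|Z'|\,dx\ge0 .$$

Suppose that $|\int u|=1$. Then $F$ takes every value in $I$, so for any $0<a<b<1$ there is a crossing $(p,q)$. The function $Z$ is absolutely continuous on $[p,q]$. Since $W>0$, we may discard the rest of $O$ and obtain
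$$J(u)\ge\Big|\int_p^qW(Z)Z'\,dx\Big|=\int_a^bW.$$
Letting $a\to0$ and $b\to1$ gives $J(u)\ge c$. ∎

## 5. Proof of Theorem 1

Rescale $\Omega$ so that $\lambda_k(\Omega)=\Lambda$. Then (1.2) says that $|\Omega|>k$.

**Choice of a function.** Let $V\subset L^1(\mathbb R)$ be the span of the first $k$ eigenfunctions. The primitives of elements of $V$, with arbitrary additive constants, form a subspace of $C([-\infty,\infty])$ of dimension $k+1$. By Lemma 4 there are $u\in V$, a primitive $F$ of $u$, and points $x_0<\dots<x_k$ in $[-\infty,\infty]$ such that
$$|F|\le\tfrac12,\qquad F(x_j)=\tfrac12(-1)^j .$$
Since $E(u)\le\Lambda\|u\|^2$, we have $J(u)\le c|\Omega|$.

Put $x_{-1}=-\infty$ and $x_{k+1}=\infty$, and let $u_j=u\,1_{(x_{j-1},x_j)}$ for $0\le j\le k+1$. The integral of each $u_j$ over any interval has modulus at most $1$. For $1\le j\le k$ we have $|\int u_j|=1$.

**Cutting lowers the energy.** For $x<y$, let $n(x,y)$ be the number of the points $x_0,\dots,x_k$ that lie in $(x,y)$, and let
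$$T(x,y)=\sum_{j=0}^{k+1}\Big(\int_x^yu_j\Big)^2-\Big(\int_x^yu\Big)^2 .$$
We claim that
$$T\ge(n-2)_+.\tag{5.1}$$

* If $n=0$, then $T=0$.
* If $n=1$ and $x_j\in(x,y)$, then $T=2(F(x)-F(x_j))(F(y)-F(x_j))$. This is nonnegative because $x_j$ is a global extremum of $F$.
* If $n\ge2$, at least $n-1$ terms of the sum equal $1$, while $(\int_x^yu)^2\le1$.

This proves (5.1).

By (2.2), $E_h(u)=\sum_jE_h(u_j)+\int T(x,x+h)\,dx$. All terms are nonnegative, so (2.3) gives
$$E(u)=\sum_jE(u_j)+\mathcal R,\qquad\mathcal R=\iint T(x,x+h)\,dx\,d\nu(h)\ge0 .$$
In particular every $u_j$ belongs to $H^s(\mathbb R)$. Applying Proposition 6 to each of them yields
$$c\,|\Omega|\ge J(u)=\sum_jJ(u_j)+\mathcal R\ge kc+\mathcal R.\tag{5.2}$$

The function $T$ is continuous, and its limit as $x\to-\infty$ and $y\to\infty$ is at least $k-1>0$. Hence $\mathcal R>0$, which proves (1.2).

**The remainder.** Suppose that $D=\operatorname{diam}\Omega<\infty$. Since $F$ is constant on each side of $[\inf\Omega,\sup\Omega]$, we may choose $x_0,\dots,x_k$ in this interval. The function $x\mapsto n(x,x+h)$ then has integral $(k+1)h$ and is supported in an interval of length $h+D$. By (5.1) and (2.1),
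$$\mathcal R\ge\int\big((k-1)h-2D\big)_+\,d\nu(h)=\frac{(k-1)^{2+\alpha}}{(2D)^{1+\alpha}} .$$

Put $y=|\Omega|/k>1$ and $\theta=|\Omega|/D\le1$. Since $k-1\ge k/2$, (5.2) gives
$$y-1\ge c^{-1}2^{-3-2\alpha}(\theta/y)^{1+\alpha}.$$
Considering $y\le2$ and $y>2$ separately, we get $y^\alpha\ge1+\gamma\theta^{1+\alpha}$ with $\gamma=\gamma(s)>0$. This is (1.3).

**Optimality.** For $\ell\ge2$ let $\Omega_\ell=\bigcup_{j=0}^{k-1}(j\ell,j\ell+1)$ and $\varphi_j=\varphi(\cdot-j\ell)$. The $\varphi_j$ are orthogonal in $L^2$ and satisfy $E(\varphi_j)=\Lambda\|\varphi_j\|^2$. For $i\ne j$, the bilinear form of $E$ satisfies
$$|E(\varphi_i,\varphi_j)|=\iint\frac{\varphi_i(x)\varphi_j(y)}{|x-y|^{1+\alpha}}\,dx\,dy\le\Big(\frac{|i-j|\,\ell}2\Big)^{-1-\alpha}.$$
By the min–max principle,
$$\lambda_k(\Omega_\ell)\le\Lambda+C_s\,\ell^{-1-\alpha}.$$
Also $|\Omega_\ell|=k$ and $|\Omega_\ell|/\operatorname{diam}\Omega_\ell\ge1/\ell$. Letting $\ell\to\infty$ shows that both the constant in (1.2) and the exponent in (1.3) are optimal. ∎

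## 6. Minimizing sequences

We return to the form $\mathcal E$ and to general $N$, and set $m_0=0$. Call a sequence $(\Omega_n)$ *$k$-minimizing* if
$$\limsup\lambda_k(\Omega_n)\le1\quad\text{and}\quad\limsup|\Omega_n|\le m_k.$$
By (1.1), this forces $|\Omega_n|\to m_k$. The following concentration-compactness lemma keeps track of how many eigenvalues each piece carries.

**Lemma 7.** *Let $(\Omega_n)$ be $k$-minimizing. After translations and passage to a subsequence, there are a set $\omega$ and an integer $1\le j\le k$ such that*
$$\lambda_j(\omega)\le1,\qquad|\omega\setminus\Omega_n|\to0,\qquad|\omega|+m_{k-j}\le m_k .$$
*If $j<k$, there are also radii $R_n\to\infty$ such that $\Omega_n'=(\Omega_n\cup\omega)\setminus B_{R_n}$ satisfies*
$$\limsup\lambda_{k-j}(\Omega'_n)\le1,\qquad\limsup|\Omega_n'|\le m_k-|\omega|.\tag{6.1}$$

*Proof.* Let $U_n$ be the vector of the first $k$ orthonormal eigenfunctions of $\Omega_n$. It is bounded in $H^s$. Fix $p>2$ such that $H^s$ embeds compactly into $L^p$ on a cube.

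Since $|\Omega_n|$ is bounded, Hölder's inequality bounds $\|U_n\|_p$ away from zero. Summing the Sobolev inequality over the unit cubes $K$ of a grid gives
$$\|U_n\|_p^p\le C\sup_K\|U_n\|_{L^p(K)}^{p-2}\,\|U_n\|_{H^s}^2 .$$
After translations and extraction, $U_n$ therefore converges to some $U\neq0$ weakly in $H^s$, strongly in $L^2_{\rm loc}$, and a.e.

Let $\omega=\{U\ne0\}$. Then $1_\omega\le\liminf1_{\Omega_n}$ a.e. Hence $0<|\omega|\le m_k$ and $|\omega\setminus\Omega_n|\to0$. Let $j\in\{0,\dots,k\}$ be the number of indices $i\le k$ with $\lambda_i(\omega)\le1$. If $j=k$, we are done.

Suppose that $j<k$. Put $Q=\mathcal E-\|\cdot\|^2$ and $\delta=\lambda_{j+1}(\omega)-1>0$. Choose a subspace $Y\subset\mathbb R^k$ of dimension $k-j$ such that, for $a\in Y$, the function $a\cdot U$ is orthogonal to the first $j$ eigenfunctions of $\omega$. Then
$$Q(a\cdot U)\ge\delta\,\tau(a)\quad(a\in Y),\qquad\text{where }\tau(a)=\|a\cdot U\|^2.$$

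Fix $R$, and choose $\chi\in C_c^\infty$ with $0\le\chi\le1$ and $\chi=1$ on $B_R$. The Gagliardo representation of $\mathcal E$ gives
$$\mathcal E((1-\chi)f)^{1/2}\le\mathcal E(f)^{1/2}+C\Big(\int f^2g\Big)^{1/2},\qquad g(y)=\int\frac{(\chi(x)-\chi(y))^2}{|x-y|^{N+2s}}\,dx .$$
The function $g$ is bounded and vanishes at infinity. So the last term tends to zero along any sequence $f_n\rightharpoonup0$ in $H^s$.

Let $w_n(a)=(1-\chi)\,a\cdot(U_n-U)$. Uniformly over unit vectors $a\in Y$, we obtain
$$\|w_n(a)\|^2=1-\tau(a)+o(1),$$
$$Q(w_n(a))\le Q(a\cdot U_n)-Q(a\cdot U)+o(1)\le-\delta\tau(a)+o(1).$$
Since $Q\ge-\|\cdot\|^2$, these relations force $1-\tau(a)\ge\delta/(1+\delta)$. Thus, for large $n$, the space $w_n(Y)$ has dimension $k-j$, and the Rayleigh quotient on it is at most $1+o(1)$. Its elements vanish outside $(\Omega_n\cup\omega)\setminus B_R$.

Letting $R=R_n\to\infty$ slowly enough gives the first part of (6.1). The second part follows from $|\Omega_n'|\le|\Omega_n\cup\omega|-|\omega\cap B_{R_n}|$. Finally, (6.1) implies $m_{k-j}\le m_k-|\omega|$, which also rules out $j=0$. ∎

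**Proof of Theorem 2.** By Theorem 1, $m_i=im_1$ for all $i$ when $N=1$. After rescaling, we must show that a $k$-minimizing sequence differs by $o(1)$ in measure from $k$ mutually receding intervals of length $m_1$. It suffices to show that every subsequence has a further subsequence with this property. We argue by induction on $k$.

Lemma 7 gives $\lambda_j(\omega)\le1$ and $|\omega|\le jm_1$. The strict inequality (1.2) forces $j=1$. By the equality case of the Faber–Krahn inequality, $\omega$ is an interval of length $m_1$, up to a null set. This settles $k=1$.

If $k>1$, then $(\Omega_n')$ is $(k-1)$-minimizing by (6.1). By induction it differs by $o(1)$ from $k-1$ mutually receding intervals. These also recede from $\omega$, because $\Omega'_n$ avoids $B_{R_n}$. The set $\omega\cup\Omega_n'$ has measure $km_1+o(1)$, and it lies in $\Omega_n$ up to a set of measure $o(1)$. Hence $|\Omega_n\triangle(\omega\cup\Omega_n')|\to0$. ∎

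## 7. Proof of Theorem 3

### Existence at the index $k_*$

Assume for now that $m_k<km_1$ for some $k$, and apply Lemma 7 with $k=k_*$. If $j<k_*$, then
$$m_{k_*}\ge m_j+m_{k_*-j}\ge k_*m_1,$$
a contradiction. So $j=k_*$. Then $\omega$ is optimal and $|\Omega_n\triangle\omega|\to0$.

Consider the set where the quasi-continuous representatives of the first $k_*$ eigenfunctions of $\omega$ do not all vanish. It is quasi-open, it is contained in $\omega$ up to a null set, and it has the same $\lambda_{k_*}$. It is therefore optimal, also in the framework of [14].

The bound $k_*\ge3$ is the inequality $m_2\ge2m_1$ of [1]. We recall why it holds for measurable sets. A first eigenfunction $u_1$ can be chosen nonnegative. A second eigenfunction $u_2\perp u_1$ must change sign, since otherwise $u_1u_2=0$ a.e., and then $\mathcal E(u_1,u_2)\ne0$. Testing its equation with $u_2^\pm$ gives $\mathcal E(u_2^\pm)\le\lambda_2\|u_2^\pm\|^2$. Hence each of $\{u_2>0\}$ and $\{u_2<0\}$ has measure at least $m_1\lambda_2^{-N/2s}$.

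### Reduction to an estimate for the ball

By Hölder's inequality in Fourier space and the min–max principle, $\lambda_k(\Omega)^{1/s}$ is nondecreasing in $s\in(0,1]$. Let $B$ be the unit ball. Weyl's law for the Laplacian on a cube then gives
$$\limsup_{k\to\infty}\frac{m_k}k\le\frac{(2\pi)^N}{|B|}.$$

Put $\beta(s)=\lambda_1(B)^{1/s}$, so that $m_1=|B|\beta^{N/2}$. It remains to prove
$$m_1>\frac{(2\pi)^N}{|B|},\qquad\text{equivalently}\qquad\beta(s)>4\,\Gamma(1+N/2)^{4/N}.\tag{7.1}$$
By monotonicity it suffices to check this at the lower end of each range of $s$. We write $\psi=\Gamma'/\Gamma$.

**The case $N\ge8$.** The sharp Sobolev inequality [12] states that
$$\mathcal E(u)\ge\frac{\Gamma(N/2+s)}{\Gamma(N/2-s)}\,|\mathbb S^N|^{2s/N}\,\|u\|_{2N/(N-2s)}^2 .$$
Apply Hölder's inequality and let $s\to0$. This gives $m_1\ge|\mathbb S^N|e^{N\psi(N/2)}$ for every $s$.

Now $|B|\,|\mathbb S^N|=2(2\pi)^N/N!$ and $\psi(x)>\log(x-\frac12)$. So it suffices to know that
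$$2\Big(\frac{N-1}2\Big)^N>N!.$$
For $N=8$ the left side exceeds $45000$, and $8!=40320$. Passing from $N$ to $N+1$ multiplies the left side by more than $eN/2>N+1$.

**The cases $N=2,3,5,6,7$.** Let $\kappa=4^s\,\Gamma(1+s)\Gamma(N/2+s)/\Gamma(N/2)$. Dyda [5] proved that
$$\lambda_1(B)\ge\kappa\,\frac{(2+2s)(N+2s)(6-2s)}{12N+(32-4N)s}.\tag{7.2}$$

* For $N=2$ this gives $\beta(3/5)>4.1$, and the threshold in (7.1) is $4$.
* For $N=3$ it gives $\beta(1/4)>5.9$, and the threshold is $(9\pi/2)^{2/3}<5.85$.

For $N\ge4$ we let $s\to0$. Set
$$b_N=\log\frac{\beta(0+)}4-\psi(1)-\psi(N/2),\qquad t_N=\frac4N\log\Gamma(1+N/2)-\psi(1)-\psi(N/2).$$
We need $b_N>t_N$. From (7.2) we get $b_N\ge1-\frac2{3N}$. The relevant values are as follows.

| $N$ | 4 | 5 | 6 | 7 |
|---|---|---|---|---|
| upper bound for $t_N$ | 0.848 | 0.835 | 0.849 | 0.877 |
| lower bound for $1-\frac2{3N}$ | 0.833 | 0.866 | 0.888 | 0.904 |

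This settles $N=5,6,7$.

**The case $N=4$.** We use Dyda's method with a different test function. With $t=|x|^2$, his formulas [5] state that, in $B$,
$$(-\Delta)^s(1-t)_+^s=\kappa,\qquad(-\Delta)^s(1-t)_+^{1+s}=\kappa(1+s)\Big(1-\Big(1+\frac{2s}N\Big)t\Big).$$
For $f=(1-t)_+^s+6(1-t)_+^{1+s}$ they give, uniformly in $0\le t<1$,
$$\frac{(-\Delta)^sf}{f}=\kappa\,(1-t)^{-s}\Big(1+s\,\frac{6-9t}{7-6t}+O(s^2)\Big).$$
Testing against the positive first eigenfunction shows that $\lambda_1(B)$ is at least the infimum of this ratio. Therefore
$$b_4\ge\inf_{0\le t<1}\Big(-\log(1-t)+\frac{6-9t}{7-6t}\Big).$$
The critical points are $t=\frac23$ and $t=\frac{11}{12}$, with values $\log3$ and $\log12-\frac32>0.98$. The function tends to infinity as $t\to1$. So the infimum is the value $\frac67$ at $t=0$, which exceeds $t_4$. This completes the proof of (7.1).

### The third eigenvalue in the plane

Let $N=2$ and $s\ge\frac9{10}$. By (7.2), $\beta(s)\ge\beta(9/10)>5$. The third Dirichlet eigenvalue of the Laplacian on the unit disk is $j_{1,1}^2<14.7$. By monotonicity in $s$,
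$$m_3\le\pi j_{1,1}^2<15\pi<3\pi\beta(s)=3m_1 .$$
Hence $k_*=3$. ∎
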